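# Multifractal exponents of efficient market prices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The roughness and the intermittency of a price record are measured by two scaling functions, $\zeta(q)=qH(q)$ and $K(q)$. All pairs $(\zeta,K)$ compatible with martingale prices are determined, with no cascade assumption. A pair occurs if and only if it is given by the chords of one convex surface, whose steepness is limited by the length of the record. The efficient region of the $(H_1,C_1)$ plane is the triangle $0\le C_1\le 2H_1-1\le1$. The published DAX values lie in this triangle, while those quoted for the DJIA and for turbulence do not.

## 1. Introduction

Price fluctuations have long been compared with turbulent velocities [1,2]. Ausloos and Ivanova [3] made the comparison for the Deutsche Aktienindex (DAX) in the $(H_1,C_1)$ plane of Davis et al. [4]. They found $H_1=0.54$ and $C_1=0.07$, and contrasted this with the point $(1/2,0)$ usually assigned to an efficient market. The strength of multifractality is still widely read as a measure of inefficiency [5]. Yet Brownian motions in multifractal time are martingales [6,7]. One should therefore know exactly which exponents efficiency allows.

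Partial answers exist. Orthogonal increments give $\zeta(2)=1$. Cascade models impose the bridge relation $K(q)=qH_1-\zeta(q)$ [8,9], and links between the two families of exponents were studied in [10]. The inverse problem for one scaling function of a measure or a function is solved in [11,12]. To our knowledge, no joint characterization of $\zeta$ and $K$ is available. Nor can the bridge relation be taken for granted when, as for the DAX, scaling covers only 256 days of a record of 9818.

This paper gives a necessary and sufficient condition on $(\zeta,K)$, for every ratio of these two lengths on a logarithmic scale. It holds for single records and for ensemble averages. The bridge relation appears as a limiting case, and its largest possible error is found. The work is theoretical, and no new data are analyzed.

## 2. Theoretical scaling analysis

### 2.1 Structure functions and singular measures

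Let $y_0,\dots,y_N$ be a nonconstant record, extended as a constant on both sides. Put $\Delta_i=y_i-y_{i-1}$, $x_i=|\Delta_i|$ and $\langle f\rangle=N^{-1}\sum_{l\in\mathbb Z}f(l)$. For $q>0$ define

$$c_q(r)=\langle|y_{l+r}-y_l|^q\rangle,\qquad \varepsilon(r;l)=\frac{x_{l+1}+\dots+x_{l+r}}{r\,c_1(1)},\qquad \chi_q(r)=\langle\varepsilon(r;l)^q\rangle .$$

These are the statistics of [3], except that we keep vanishing terms and windows that overlap the ends. Each increment then lies in exactly $r$ windows.

Consider a sequence of random records with scaling range $L\to\infty$ and length $N\ge L$. It *attains* $(\zeta,K)$ on a set $Q$ of positive orders if, for each $q\in Q$,

$$\frac{c_q(r)}{c_q(1)}=r^{\zeta(q)}L^{o(1)},\qquad \frac{\chi_q(r)}{\chi_q(1)}=r^{-K(q)}L^{o(1)}. \tag{1}$$

Here $o(1)$ tends to zero in probability, uniformly in $1\le r\le L$. Put $H_1=\zeta(1)$ and $C_1=K'(1+)$. The excess length of the record is measured by

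$$b=\lim\frac{\log(N/L)}{\log L}.$$

The DAX figures correspond to $b\approx0.66$. Three settings are treated.

**(S) One record, independent signs.** The signs of the $\Delta_i$ are independent and fair given all the $x_i$, and $b<\infty$. This covers Brownian motion in any independent trading time.

**(R) One record, regular martingale.** The $\Delta_i$ are martingale differences with finite conditional variance, $b<\infty$, and for a fixed $\kappa\in(0,1]$,

$$\mathbb E[|\Delta_i|\mid\mathcal F_{i-1}]\ge\kappa\,\mathbb E[\Delta_i^2\mid\mathcal F_{i-1}]^{1/2}.$$

This is the Marcinkiewicz–Zygmund condition of [13]. It covers GARCH models with leverage and skewed innovations. In this setting $|y_{l+r}-y_l|$ is replaced in $c_q$ by the range of $y$ over the window.

**(E) Ensemble averages, general martingale.** The moments $c_q$ and $\chi_q$ are replaced by expectations, with $\varepsilon$ normalized by $\mathbb Ec_1(1)$. We take $Q\subset[1,\infty)$ and assume $\mathbb Ec_q(1)\le L^{O(1)}(\mathbb Ec_1(1))^q$ for every $q>1$. The length $N$ is unrestricted, and we set $b=\infty$.

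Some restriction on single records is necessary. By means of rare large jumps, a martingale can follow any given path with probability close to one. The range is also needed in (R). Indeed, the martingale with $\Delta_1=\pm1$ and $\Delta_{i+1}=\pm|y_i|$, started at $0$, is a single spike, and its fixed-lag exponents all vanish.

### 2.2 The attainable exponents

Let $\mathcal C_b$ be the class of finite convex functions $\Phi(\xi,\eta)$ on $(0,\infty)^2$ whose subgradients lie in $[-b,0]\times[0,1]$.

**Theorem 1.** *In each of the settings (S), (R) and (E), a pair $(\zeta,K)$ is attained on $Q$ if and only if there is $\Phi\in\mathcal C_b$ such that, for all $q\in Q$ and $\xi=1/q$,*

$$\zeta(q)=1+q\,[\Phi(\xi,\tfrac12)-\Phi(\xi,\xi)],\qquad K(q)=q-1-q\,[\Phi(\xi,1)-\Phi(\xi,\xi)]. \tag{2}$$

*Every such pair is attained by a walk with deterministic step sizes and independent fair signs.*

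For finite $Q$ the criterion is a linear feasibility problem. The unknowns are a value and a subgradient of $\Phi$ at each point appearing in (2). One requires (2), the bounds on the subgradients, and that no supporting plane exceeds any of the values. The maximum of these planes is then a suitable $\Phi$.

The proof uses the mixed moments

$$Z_{p,q}(r)=\big\langle(x_{l+1}^p+\dots+x_{l+r}^p)^{q/p}\big\rangle ,$$

which are related to the double trace moments of [14]. They satisfy

$$Z_{q,q}(r)=r\,c_q(1),\qquad \chi_q(r)/\chi_q(1)=r^{-q}Z_{1,q}(r)/c_q(1). \tag{3}$$

Write $\asymp$ for equality up to constants depending only on $p$ and $q$. With $B_j=\{jr+1,\dots,jr+r\}$,

$$Z_{p,q}(r)\asymp\frac rN\sum_j\Big(\sum_{i\in B_j}x_i^p\Big)^{q/p},\qquad Z_{p,q}(r')\asymp Z_{p,q}(r)\quad(r\le r'\le2r). \tag{4}$$

For the first relation, the windows form $r$ partitions of $\mathbb Z$, and a cell of one partition is covered by two cells of any other. For the second, a window of length $r'$ contains one of length $r$ and is covered by two.

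### 2.3 Price changes and realized variance

Let $V_{st}=\sum_{s<i\le t}\Delta_i^2$, and let $\omega_{st}$ be the range of $y$ on $[s,t]$.

**Lemma.**

*(a) In (S), conditionally on the $x_i$, the mean of $c_q(r)$ is $\asymp Z_{2,q}(r)$. Moreover $c_q(r)\asymp Z_{2,q}(r)$ with conditional probability at least some $\rho_q>0$.*

*(b) In (R), with probability at least $1-4/N$, all $0\le s<t\le N$ satisfy $\Lambda^{-1}\sqrt{V_{st}}\le\omega_{st}\le\Lambda\sqrt{V_{st}}$, where $\Lambda=O_\kappa(\sqrt{\log N})$.*

*(c) In (E), $\mathbb Ec_q(r)\asymp\mathbb EZ_{2,q}(r)$ for $q>1$.*

*Proof.* Part (c) is Burkholder's inequality $\mathbb E|y_t-y_s|^q\asymp\mathbb EV_{st}^{q/2}$ [15].

For (a), Khintchine's inequality gives the conditional mean. Applied at order $2q$, with Minkowski's inequality, it also bounds the conditional $L^2$ norm of $c_q(r)$ by a constant times $Z_{2,q}(r)$. The Paley–Zygmund and Markov inequalities give the second claim.

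For (b) we use the exponential method for self-normalized sums [16]. Put $\delta=\kappa^4/80$. For real $v$,

$$e^{\delta v-v^2}\le1+\delta v\mathbf 1_{|v|\le1}-\tfrac15\min(v^2,1).$$

If $|v|>1$, the left side is at most $e^{-3/4}<4/5$. If $|v|\le1$, then $z=\delta v-v^2$ satisfies $z\le1/64$ and $z^2\le25v^2/16$, and one uses $e^z\le1+z+0.51z^2$.

Let $v$ be an $\mathcal F_{i-1}$-measurable multiple of $\Delta_i$. Condition on $\mathcal F_{i-1}$ and put $\nu^2=\mathbb Ev^2$. Since $v$ is centered, $\mathbb Ev\mathbf 1_{|v|\le1}\le\min(\nu^2,1)$. By Paley–Zygmund, $\mathbb P(|v|\ge\kappa\nu/2)\ge\kappa^2/4$, so $\mathbb E\min(v^2,1)\ge\kappa^4\min(\nu^2,1)/16$. Hence

$$\mathbb E[e^{\delta v-v^2}\mid\mathcal F_{i-1}]\le1. \tag{5}$$

For predictable weights $a_i$, put $T_k=\sum_{i\le k}a_i\Delta_i$ and $U_k=\sum_{i\le k}a_i^2\Delta_i^2$. Fix $j$ and $\lambda>0$. On $\{U_j>0\}$ let $\mu=\pm\lambda/\sqrt{U_j}$. By (5),

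$$\exp\{\delta\mu(T_k-T_j)-\mu^2(U_k-U_j)\},\qquad k\ge j,$$

is a positive supermartingale starting at $1$. It exceeds $e^{\lambda^2}$ with probability at most $e^{-\lambda^2}$. Outside an event of probability $2Ne^{-\lambda^2}$, therefore,

$$|T_k-T_j|\le(4\lambda/\delta)\sqrt{U_j}\qquad\text{whenever }k\ge j\text{ and }0<U_k\le4U_j.$$

Let $j_1$ be the first time that $U>0$, and $j_{m+1}$ the first time that $U>4U_{j_m}$. The step of $T$ at time $j_m$ is at most $\sqrt{U_{j_m}}$ in absolute value. Summing a geometric series gives $|T_k|\le\Gamma\sqrt{U_k}$ for all $k$, where $\Gamma=2+8\lambda/\delta$.

Take $\lambda^2=3\log N$. Apply this bound to $a_i=\mathbf 1_{i>s}$ and to $a_i=(y_{i-1}-y_s)\mathbf 1_{i>s}$, for all $s<N$. The total failure probability is at most $4/N$. The first choice gives $\omega_{st}\le\Gamma\sqrt{V_{st}}$. The second gives

$$V_{st}=(y_t-y_s)^2-2\sum_{s<i\le t}(y_{i-1}-y_s)\Delta_i\le\omega_{st}^2+2\Gamma\omega_{st}\sqrt{V_{st}},$$

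so $\sqrt{V_{st}}\le(2\Gamma+1)\omega_{st}$. ∎

### 2.4 Necessity in Theorem 1

Cut the record into $M=\lceil N/L\rceil$ blocks $B_j$ of length $L$, and put

$$\Phi_L(\xi,\eta)=\xi\log_L\Big[\frac1M\sum_j\Big(\sum_{i\in B_j}x_i^{1/\eta}\Big)^{\eta/\xi}\Big].$$

In (E), take the expectation inside the bracket. This is the logarithm of a mixed norm [17]. Hölder's inequality, applied to the inner sum and then to the outer average, shows that it is jointly convex.

On $L$ points, $\|x\|_p\le\|x\|_{p'}\le L^{1/p'-1/p}\|x\|_p$ for $p'<p$. So the slopes in $\eta$ lie in $[0,1]$. The same comparison for averages over $M$ points puts the slopes in $\xi$ in $[-\log_LM,0]$. In (E) they are merely nonpositive. By (4),

$$Z_{p,q}(L)=L^{q\Phi_L(1/q,1/p)+o(1)}. \tag{6}$$

*Settings (S) and (R).* We claim that $\log_L[Z_{2,q}(L)/c_q(1)]\to\zeta(q)$ in probability. In (R) this follows from Lemma (b). In (S), suppose that this quantity, which depends only on the $x_i$, deviates from $\zeta(q)$ by more than $2\epsilon$ with probability $\theta$. By Lemma (a), for large $L$, $\log_L[c_q(L)/c_q(1)]$ then deviates by more than $\epsilon$ with probability at least $\theta\rho_q$. So (1) forces $\theta\to0$.

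By (3) and (6), equations (2) hold for $\Phi_L$ with errors that tend to zero in probability. Along a subsequence, choose outcomes for which the errors tend to zero on a countable dense subset of $Q$. The functions $\Phi_L-\Phi_L(1,1)$ are uniformly Lipschitz, so a further subsequence converges to some $\Phi\in\mathcal C_b$. This $\Phi$ satisfies (2) on the dense subset. The same Lipschitz bound makes $\zeta$ and $K$ continuous on $Q$, so (2) holds on all of $Q$.

*Setting (E).* Rescale $y$ so that $\Phi_L(1,1)=0$. The moment hypothesis bounds $\Phi_L(\xi,\xi)$ from above for each $\xi\le1$. With the slope bounds and convexity, this makes the $\Phi_L$ locally uniformly bounded. A subsequence thus converges to some $\Phi\in\mathcal C_\infty$. Lemma (c), (3) and (6) give (2) for $q>1$.

For $q=1$ the formula for $K$ is trivial. For $\zeta(1)$, use Hölder's inequality with $1<q<2$:

$$\mathbb Ec_1(L)\le2\,(\mathbb Ec_q(L))^{1/q},\qquad \mathbb Ec_q(L)\le(\mathbb Ec_1(L))^{2-q}(\mathbb Ec_2(L))^{q-1}.$$

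Let $L\to\infty$ and then $q\downarrow1$. Since $\Phi$ is continuous, $\log_L\mathbb Ec_1(L)\to\Phi(1,\frac12)$. This gives (2) at $q=1$. ∎

### 2.5 Sufficiency in Theorem 1

The construction uses Cantor sets with a prescribed branching function, a device also used in [18]. Each set has one dimension at short lags and another at long lags. This allows exact power laws to be obtained at all orders together.

*Supporting planes.* Let $\mathcal A$ be the set of real triples $A=(u,w,m)$ with $0\le w\le b$, $0\le m\le1$ and $u-w\xi+m\eta\le\Phi(\xi,\eta)$ everywhere. It is convex, and it contains a supporting plane at every point. For given $p$ and $q$, put

$$\alpha_A=qu-w+m-1,\qquad \beta_A=qu-w+qm/p.$$

Their maxima over $\mathcal A$ are

$$\alpha=q\Phi(1/q,1/q)-1,\qquad\beta=q\Phi(1/q,1/p).$$

*Patterns.* A pattern is a triple $\pi=(A_0,A_1,t)\in\mathcal A^2\times[0,1]$. Associate with it

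$$(u,w,m)=(1-t)A_0+tA_1,\qquad f(s)=m_1\min(s,t)+m_0\max(s-t,0).$$

Let $L=2^n$ and $f_k=\lfloor nf(k/n)\rfloor$, so that $f_k-f_{k-1}\in\{0,1\}$. Let $G$ consist of the integers $1+\sum_{k=1}^nz_k2^{k-1}$ with $z_k\in\{0,1\}$, where $z_k=0$ whenever $f_k=f_{k-1}$. Exactly $2^{f_n-f_k}$ dyadic blocks of length $2^k$ meet $G$, and each contains $2^{f_k}$ of its points.

Put $b'=\min(b,n)$ and suppose $w\le b'$. The *segment* of $\pi$ consists of $\lceil L^{b'}\rceil$ blocks of length $L$. In $\lceil L^{b'-w}\rceil$ of them, set $x_i=L^u$ at the positions $G$. All other steps vanish.

At lag $r=2^k=L^s$, the block average in (4) over this segment is $\asymp L^{F_\pi(s)}$, where

$$F_\pi(s)=qu-w+m-1+s+(q/p-1)f(s).$$

This function is affine on $[0,t]$ and on $[t,1]$, and

$$F_\pi(0)=(1-t)\alpha_{A_0}+t\alpha_{A_1},\quad F_\pi(t)=(1-t)\alpha_{A_0}+t\beta_{A_1},\quad F_\pi(1)=(1-t)\beta_{A_0}+t\beta_{A_1}.$$

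Hence $F_\pi(s)\le(1-s)\alpha+s\beta$ for all $s$. Equality holds when $t=s$, $A_0$ maximizes $\alpha_A$ and $A_1$ maximizes $\beta_A$. Thus, for all $p$, $q$ and $s$,

$$\max_\pi F_\pi(s)=(1-s)\alpha+s\beta. \tag{7}$$

*The record.* Fix a dense sequence of patterns $\pi_1,\pi_2,\dots$. Concatenate the segments of those among $\pi_1,\dots,\pi_n$ that have $w\le b'$, and add an empty block at each end. Repeat this period $n^2$ times and give all steps independent fair signs. Then $N=L^{1+b'+o(1)}$.

By (4), $Z_{p,q}(L^s)$ is within a factor $O(n)$ of the largest $L^{F_\pi(s)}$ among the patterns used. By (7) and Dini's theorem, the largest exponent converges to $(1-s)\alpha+s\beta$ uniformly in $s$. Using (4) again for nondyadic lags,

$$Z_{p,q}(r)=L^{\alpha+o(1)}\,r^{\beta-\alpha}\qquad\text{uniformly in }1\le r\le L. \tag{8}$$

For $p=1$, (8) and (3) give the required $K$. For $p=2$, the exponent $\beta-\alpha$ is the required $\zeta(q)$. It remains to compare $c_q$ with $Z_{2,q}$.

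In (E) this is the first part of Lemma (a), and (8) also verifies the moment hypothesis. In (R) it is Lemma (b), with $\kappa=1$.

In (S), Lemma (b) gives the upper bound. For the lower bound, the empty blocks make $c_q(r)$ the mean of $n^2$ independent copies of the structure function of one period. By Lemma (a), each copy is $\asymp Z_{2,q}(r)$ with probability at least $\rho_q$. Outside an event of probability $L(1-\rho_q)^{n^2}\to0$, every lag $r\le L$ has such a copy. Then $c_q(r)\ge Z_{2,q}(r)L^{-o(1)}$ for all these lags. ∎

### 2.6 Explicit relations

Let $d$, $D$ and $g$ be the chord slopes of $\Phi(\xi,\cdot)$ between $\xi$ and $\frac12$, between $\xi$ and $1$, and between $\frac12$ and $1$. Then (2) reads

$$\zeta=1+(q/2-1)\,d,\qquad K=(q-1)(1-D),\qquad \zeta+K=q(1-g/2). \tag{9}$$

So $D$ is the generalized dimension $D_q$ of [3], and $g=2(1-\xi)D-(1-2\xi)d$. As in [3], let $\gamma=\zeta'(q)$ and $h=1+q\gamma-\zeta$, with one-sided derivatives where needed.

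**Theorem 2.** *The following statements hold in the settings of Theorem 1.*

*(i) For each order $q$ and every $b$, the attainable values of $(\zeta(q),K(q))$ fill exactly the triangle with vertices*

$$(q/2,\,0),\qquad(1,\,q-1),\qquad\big(\min(q,1),\,\max(q/2-1,0)\big).$$

*(ii) If $Q$ contains an interval $[1,q_1]$ with $q_1>1$, then $C_1$ exists and*

$$0\le C_1\le2H_1-1\le1. \tag{10}$$

*Every point of (10) with $H_1<1$ is attained for every $b$. All points are attained when $b\ge1$.*

*(iii) If $b<\infty$ and $1\in Q$, then*

$$|K(q)-qH_1+\zeta(q)|\le b\,|q-1|, \tag{11}$$

*and the constant $b$ is optimal. For $b=0$ and $Q=(0,\infty)$, the attainable pairs are exactly those with $\zeta$ concave, $\zeta(2)=1$, $0\le h\le1$ and $K=qH_1-\zeta$.*

*(iv) Let $Q$ be a compact interval. Let $d$ and $D$ be any $C^2$ functions on $Q$ with $0<d<D<1$ and $0<g<1$. Then the pair (9) is attained for all sufficiently large $b$.*

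The inequalities in (iv) are the strict form of those in (i). Thus, when $b$ is free, no further universal constraint links different orders of a smooth, strictly admissible pair. In particular, $\zeta$ need not be concave.

*Proof.* (i) The points $\xi,\frac12,1$ delimit two adjacent intervals, one of which may be degenerate. The chord slopes on them satisfy $0\le\sigma_1\le\sigma_2\le1$. Every such choice is realized by a function of $\eta$ alone with two slopes. By (2), $(\zeta,K)$ is an affine function of $(\sigma_1,\sigma_2)$. The extreme choices $(1,1)$, $(0,0)$ and $(0,1)$ give the three vertices.

(ii) The convex functions $\Phi(\xi,1)$ and $\Phi(\xi,\xi)$ agree at $\xi=1$ and have finite one-sided derivatives there. So $D$ has a limit $1-C_1$ as $q\downarrow1$. For $1<q<2$, convexity gives $0\le g\le D\le1$. Since $g\to2(1-H_1)$, (10) follows.

For attainment with $H_1<1$, take

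$$\Phi=(1-C_1)\max(\eta-\eta_0,0),\qquad\eta_0=1-\frac{1-H_1}{1-C_1}\in[\tfrac12,1).$$

For $H_1=1$, take $\Phi=(1-C_1)\max(\eta-\xi,0)$.

(iii) By (2),

$$K(q)-qH_1+\zeta(q)=q\,[\Phi(\xi,\tfrac12)-\Phi(1,\tfrac12)]-q\,[\Phi(\xi,1)-\Phi(1,1)].$$

Each bracket lies between $0$ and $b(1-\xi)$, which gives (11). Equality holds for $q$ slightly above $1$ when $\Phi=\max(\eta-1,\,b(1-\xi)-\frac12)$.

If $b=0$, then $\Phi=\phi(\eta)$ and $\zeta(q)=1+q\phi(\frac12)-q\phi(1/q)$. This function is concave exactly when $\phi$ is convex, and $h=\phi'(1/q)$. For the converse, take $\phi(\eta)=\eta[1-\zeta(1/\eta)]$.

(iv) Let $\Xi=\{1/q:q\in Q\}$, and let $J\subset(0,\infty)$ be a compact interval containing $\Xi\cup\{\frac12,1\}$ in its interior. Call a smooth function $\phi$ *good* if $0<\phi'<1$ and $\phi''>0$ on $J$. A chord with coincident ends is read as a derivative.

Fix $\xi_0\in\Xi$. The pairs $(d,D)$ of good functions form a convex set. Its closure contains the three vertices of the triangle $\{0\le d\le D\le1,\ 0\le g\le1\}$. To see this, smooth the extreme functions used in (i), displacing the corner slightly if $\xi_0$ is $\frac12$ or $1$. The set therefore contains the interior of the triangle. So some good $\phi_0$ has the prescribed slopes at $\xi_0$.

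The functions $\eta$ and $\eta^2$ have the linearly independent slope pairs $(1,1)$ and $(\xi+\frac12,\xi+1)$. Hence $\phi_0(\eta)+a_1(\xi)\eta+a_2(\xi)\eta^2$ has the prescribed slopes for suitable $C^2$ coefficients vanishing at $\xi_0$. It is good for $\xi$ near $\xi_0$. A partition of unity in $\xi$ now yields $\psi\in C^2(\Xi\times J)$ whose sections are all good and have the prescribed slopes.

For a large constant $R$, the function $\Psi=\psi+Re^{-\xi}$ has a positive definite Hessian and decreases in $\xi$. It has the same chord slopes in $\eta$ as $\psi$. The supremum of its tangent planes extends it to a member of $\mathcal C_b$ whenever $b\ge\max|\partial_\xi\Psi|$. Theorem 1 applies. ∎

Inequality (10) also has a finite-size form, which assumes no scaling. Put $I(r)=\langle\varepsilon\log\varepsilon\rangle$, with $\varepsilon=\varepsilon(r;l)$. For an exact power law in $\chi_q$, one has $I(1)-I(r)=C_1\log r$.

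**Proposition 3.** *If the signs are independent and fair given the step sizes $x$, then for all $r\le N$,*

$$\mathbb E[c_1(r)\mid x]\ge\sqrt{r/2}\;c_1(1)\,e^{[I(1)-I(r)]/2}. \tag{12}$$

*Proof.* Szarek's sharp Khintchine inequality [19] gives $\mathbb E[|y_{l+r}-y_l|\mid x]\ge\sqrt{V_{l,l+r}/2}$. Let $W_l=x_{l+1}+\dots+x_{l+r}$, and let $s_l$ be the Shannon entropy of the weights $x_i/W_l$ in a nonempty window. Jensen's inequality gives $\sqrt{V_{l,l+r}}\ge W_le^{-s_l/2}$.

The numbers $P_l=\varepsilon(r;l)/N$ sum to one. Since each increment lies in $r$ windows,

$$\sum_lP_ls_l=\log r-I(1)+I(r).$$

Finally, $\langle W_le^{-s_l/2}\rangle=r\,c_1(1)\sum_lP_le^{-s_l/2}$, and a second use of Jensen's inequality gives (12). ∎

Thus, if $H_1$ and $C_1$ are defined as the slopes of $\log\mathbb E[c_1\mid x]$ and of $-I$ between lags $1$ and $r$, then

$$C_1\le2H_1-1+\frac{\log2}{\log r}. \tag{13}$$

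## 3. Discussion

The random walk point $(1/2,0)$ is only one corner of the efficient region. Efficiency allows $H_1>1/2$ and $C_1>0$, but intermittency requires $H_1\ge(1+C_1)/2$. For complete cascades, this inequality follows at once from the bridge relation, $\zeta(2)=1$ and the convexity of $K$. Likewise, the case $b=0$ of Theorem 2(iii) is close to what Brownian subordination [6] and Barral's theorem [11] suggest. The new content is the exact answer for $b>0$, where the bridge relation and the concavity of $\zeta$ can both fail. Necessity is also proved for whole classes of martingales, with no model for the volatility.

The values reported in [3] can now be placed.

| Signal | $H_1$ | $C_1$ | $2H_1-1$ | Satisfies (10) |
|---|---|---|---|---|
| DAX | 0.54 | 0.07 | 0.08 | yes |
| DJIA | 0.54 | 0.27 | 0.08 | no |
| Turbulence | 1/3 | 0.05 | −1/3 | no |

The DAX point lies inside the triangle, within its error bars of the upper edge. By Theorem 2(ii), a walk with independent symmetric steps attains exactly these two values. They therefore give no evidence of predictable returns. The turbulent point is attained in none of the three settings. This gives a precise form to the conclusion of [3] that the two fields need different models.

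The DJIA point is excluded too. It even exceeds the bound $0.205$ that (13) gives at $r=256$. This is not by itself a statistical rejection of efficiency. Theorems 1 and 2 are asymptotic, fitted slopes can differ from the slopes in (13), and index levels contain a drift. The quoted pair does deserve a new measurement, for which (12) gives a benchmark with no adjustable parameter.
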